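\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\St}{\widetilde{\mathcal{S}}^s}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TTheta}{\mathbf{\Theta}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Block Structure Spaces and Periodicity]{The Block Structure Spaces of
Real Projective Spaces and Periodicity in Surgery}
\author{Claude}
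\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 57R67; Secondary: 55P65, 57N99}

\keywords{block structure space, join construction, orthogonal calculus,
splitting obstruction, periodicity}

\begin{abstract}
Macko proved that the block structure space of the real projective space of
$V$, as a functor of $V$, is polynomial of degree $\leq 1$ in the sense of
orthogonal calculus when $\dim(V)\geq 6$. We give a shorter proof.

The theorem amounts to the bijectivity of a rotation map between relative
homotopy sets. An explicit cobordism shows that the square of this map is
Wall's periodicity isomorphism, the product with $\C P^2$. No intersection
form and no obstruction group has to be calculated.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a closed topological manifold. The face preserving simple homotopy
equivalences from manifolds to $X\times\Delta^k$ are the $k$-simplices of
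Quinn's \emph{block structure space} $\St(X)$ \cite{Quinn}, whose homotopy
groups are the structure sets of surgery theory. For real projective spaces of
different dimensions these are related by the \emph{join construction}, which
turns a free involution on a sphere into one on a larger sphere
\cite[chapter 14]{Wall}. Macko \cite{Ma} assembled the joins into a continuous
functor
\[
F\colon\sJ\to\mathrm{Spaces}_\ast,\qquad F(V)\simeq\St(\R P(V)),
\]
where $\sJ$ is the category of finite dimensional real inner product spaces and
linear isometric embeddings. His main theorem says that in high dimensions $F$
is polynomial of degree $\leq1$ in the orthogonal calculus of Weiss
\cite{Weiss}. Our purpose is to give a simpler proof of it.

\medskip\noindent\textbf{Theorem \ref{main}} (Macko). \emph{For every
$V\in\sJ$ with $\dim(V)\geq6$ the canonical map
\[
F(V)\longrightarrow\holim_{0\neq U\subseteq\R^2}F(V\oplus U)
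\]
is a homotopy equivalence.}\medskip

The calculation of the homotopy groups of the first derivative spectrum in
\cite{Ma} follows from this; see Theorem \ref{derivative}.

Both proofs begin in the same way. Rotating $\R$ through half a turn in $\R^2$
defines a map
\[
\sigma\colon\pi_k\big(F(V\oplus\R),F(V)\big)\to
\pi_{k+1}\big(F(V\oplus\R^2),F(V\oplus\R)\big).
\]
Source and target are codimension $1$ splitting obstruction groups, of the kind
introduced by Browder and Livesay \cite{BL}, and the difficulty is to show that
$\sigma$ is bijective. In \cite[section 5]{Ma} this is done by calculation. One
proves that a rotated splitting problem is transverse, finds the homotopy type
of the transverse preimage, moves spheres representing its surgery kernel into
general position, and compares their intersections with the original hermitian
form. The argument is then repeated with parameters. We know of no other proof;
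the algebraic sequel \cite{MW} uses the theorem as an input.

We consider $\sigma^2$ instead. It raises the dimension of a splitting problem
by four, and we show that
\[
\sigma^2=\pm\,(\text{product with }\C P^2).
\]
The right hand side is bijective by Wall's periodicity theorem, and hence so is
$\sigma$. The formula comes from the involution of $\C P^2$ which fixes a line
and a point. Cutting the fixed set out of $D(V\oplus\R)\times\C P^2$ leaves a
cobordism with three ends. One end gives the product with $\C P^2$, the end at
the line gives $\sigma^2$, and the end at the point gives zero. All the steps
of the calculation listed above disappear, and the parameters need no separate
treatment.

Cutting out a fixed set is the basic device of Conner and Floyd \cite{CF}.
Products with manifolds carrying an involution were studied in surgery by
Yoshida \cite{Yo}, and linear actions on complex projective spaces were used
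for periodicity by Weinberger and Yan \cite{WY}. A related geometric
description of periodicity, for structure sets, is due to Cappell and
Weinberger \cite{CW}; see also \cite{CM}. What we believe to be new is the
formula for $\sigma^2$ and its use here.

Section \ref{sec:join} recalls the functor $F$. Its construction, which is
needed to state the theorem, is all that we take from \cite{Ma}. Section
\ref{sec:oc} reduces the theorem to a statement about $\sigma$, and section
\ref{sec:split} translates that statement into Wall's splitting theory.
Proposition \ref{criterion} is a variant of a criterion of Weiss
\cite[Theorem 3.6]{Ma}, and Proposition \ref{classify} corresponds to
\cite[Proposition 4.4]{Ma}; we prove both. Section \ref{sec:main} contains the
cobordism and the proof of the theorem.

\begin{notation}
We write $V_i=V\oplus\R^i$, and $j\colon F(V_i)\to F(V_{i+1})$ for the maps
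induced by the inclusions. The sphere and disk of radius $r$ in $V$ are
$S(V,r)$ and $D(V,r)$, and $S(V)=S(V,1)$. It is convenient to put $I=[0,\pi]$.
As in \cite{Ma}, homotopy equivalences are detected on homotopy groups, with
all base points.
\end{notation}

\section{The Join Construction}\label{sec:join}

We describe the functor $F$ of \cite[sections 1, 2]{Ma} and prove the one
property of it on which the argument depends: a structure respects every
submanifold with rotational symmetry.

\begin{defin}
Let $c$ be a convex cell. A \emph{structure} on $V\times c$ is a pair $(T,f)$
of self-maps of $V\times c$, which preserve the norm of the first coordinate
and the subspaces $V\times c'$ for all faces $c'$ of $c$, such that
\begin{itemize}
\item $T$ is an involution with fixed set $0\times c$, and
$fT=(-1\times\id)f$;
\item $f$ restricts to a homotopy equivalence of $S(V,r)\times c$ for each
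$r>0$, and to a homeomorphism of $0\times c$.
\end{itemize}
An isomorphism of structures is a face preserving equivariant homeomorphism
which commutes with the maps $f$. A \emph{family} on $V$ over a finite convex
cell complex $K$ is an equivariant map $f\colon E\to V\times K$ glued from
structures on the $V\times c$ by isomorphisms over the faces.
\end{defin}

\begin{con}
The families over simplices, with the compact-open topology, form a
$\Delta$-space with realization $F(V)$. A morphism $\xi\colon V\to W$
identifies $W$ with $V\oplus U$, and $F(\xi)$ replaces $f$ by its \emph{join}
$f\times\id\colon E\times U\to W\times K$, where the involution on $U$ is $-1$.
The homotopy type of $F(V)$ is that of the underlying Kan $\Delta$-set. For
$\dim(V)\geq5$, restricting to $S(V)$ and dividing by the involution gives the
equivalence $F(V)\simeq\St(\R P(V))$.
\end{con}

\begin{rem}\label{dictionary}
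As usual for block spaces \cite{RS}, a map $K\to F(V)$ is represented by a
family over $K$ and a homotopy by a family over $K\times I$. This holds
relative to a subcomplex and is compatible with joins. Moreover, let
$y\colon K\to F(V)$ be represented by $f$, and let $\xi_b\colon V\to W$ depend
continuously on a point $b$ of a cell complex $B$. Then
$(u,b)\mapsto F(\xi_b)y(u)$ is represented by the family over $K\times B$ which
at each $b$ is the join of $f$ along $\xi_b$.

Indeed, a singular $q$-simplex in the space of $p$-simplices is a family over
$\Delta^p\times\Delta^q$. Thus the singular resolution of the $\Delta$-space is
contained in the bi-$\Delta$-set of all families over products of two
simplices. Both are equivalent to their common part $q=0$, by the Kan
condition, so this inclusion is an equivalence.
\end{rem}

\begin{lem}\label{invariant}
Let $f\colon E\to V\times K$ be a family over a compact PL manifold. Let $Z$ be
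a smooth manifold and $Y\subset V\times Z$ a compact smooth submanifold,
possibly with corners, which is invariant under the orthogonal group $O(V)$.
Then the preimage $Y_f\subset E\times Z$ of $Y\times K$ is a manifold, and
$f\times\id$ restricts to a homotopy equivalence
\[
f_Y\colon Y_f\to Y\times K.
\]
For two such submanifolds $Y'\subset Y$, the pair $(Y_f,Y'_f)$ is locally
homeomorphic to $(Y,Y')\times K$.
\end{lem}

\begin{proof}
The space $E$ is a block bundle with fiber $V$ and norm preserving transition
maps, so it has a norm preserving trivialization over the star of each vertex.
This gives the local statements.

By the gluing lemma it remains to treat a single cell $c$, over which $f_Y$ is
a self-map of $Y\times c$. For each $O(V)$-orbit $O\subset Y$ it preserves
$O\times c$ and is a homotopy equivalence there, by the definition of a
structure. It is therefore a homotopy equivalence over $N\times c$ for every
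open invariant tubular neighborhood $N$ of an orbit. These open sets cover
$Y\times c$, and the intersection of two of them is a union of others. A map
which is a weak equivalence over each member of such a cover is a weak
equivalence \cite[Theorem 6]{McC}.
\end{proof}

\section{Orthogonal Calculus}\label{sec:oc}

This section is formal and applies to any continuous functor $F$. A
\emph{relative map} $y\colon(K,\partial K)\to(F(V_1),F(V))$ is a map
$K\to F(V_1)$ with a lift to $F(V)$ of its restriction to $\partial K$. We
always take $K$ to be an oriented disk, possibly a point.

\begin{con}
For a unit vector $a\in\R^i$ let $\xi_a\colon V_1\to V_i$ be the identity on
$V$ and send $1\in\R$ to $a$. Write $\xi_\varphi$ if
$a=(\cos\varphi,\sin\varphi)$. For a relative map $y$ put
\[
\sigma y\colon K\times I\to F(V_2),\qquad
\sigma y(u,\varphi)=F(\xi_\varphi)\,y(u).
\]
Since $\xi_\varphi$ fixes $V$, and $\xi_0$ and $\xi_\pi$ have image $V_1$, this
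is a relative map to $(F(V_2),F(V_1))$. The construction respects homotopies
and takes constant relative maps to constant ones. It can be iterated, with
$V_1$ in place of $V$.
\end{con}

\begin{prop}\label{criterion}
The canonical map $F(V)\to\holim_{0\neq U\subseteq\R^2}F(V\oplus U)$ is a
homotopy equivalence if the following conditions hold.
\begin{enumerate}
\item If $y\in F(V_1)$ and the relative map $\sigma y$ is homotopic to a
constant, then the path component of $y$ meets $jF(V)$.
\item For all $x\in F(V)$ and $k\geq1$ the map
\[
\sigma\colon\pi_k(F(V_1),F(V),x)\to\pi_{k+1}(F(V_2),F(V_1),jx)
\]
is bijective.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho_\varphi$ be the rotation of $V_2$ through the angle $\varphi$ in
$\R^2$, so that $\xi_\varphi=\rho_\varphi\xi_0$. Let $y\mapsto\bar y$ be the
involution of $F(V_1)$ induced by the reflection of $\R$. Let $\Lambda$ be the
space of free loops $I/\partial I\to F(V_2)$, and put
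\begin{align*}
P&=\{p\colon I\to F(V_1)\mid p(\pi)=\overline{p(0)}\},\\
Q&=\{(y,q)\mid y\in F(V_1),\ q\colon I\to F(V_2),\ q(0)=jy,\
q(\pi)=j\bar y\}.
\end{align*}
There is a commutative diagram
\[
\begin{CD}
F(V)@>j>>F(V_1)@>j>>F(V_2)\\
@VVV @VVV @VVV\\
P@>>>Q@>>>\Lambda.
\end{CD}
\]
The outer vertical maps give constant paths and the middle one is
$y\mapsto(y,\sigma y)$. The lower maps are $p\mapsto(p(0),jp)$ and
$(y,q)\mapsto(\varphi\mapsto F(\rho_{-\varphi})q(\varphi))$.

Parametrize the lines in $\R^2$ by $U=\rho_{-\varphi}\R$. The isometries
$\rho_{-\varphi}\colon V_1\to V\oplus U$ identify $P$ with the space of
sections of the bundle over $\R P^1$ with fibers $F(V\oplus U)$. By definition,
a point of the homotopy limit is such a section together with a homotopy from
its image in $\Lambda$ to a constant loop. So we must show that the outer
rectangle is homotopy cartesian. The right square is homotopy cartesian,
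because $Q\to F(V_1)$ is the pullback of the evaluation fibration
$\Lambda\to F(V_2)$ and the vertical maps are compatible sections. It remains
to compare the horizontal homotopy fibers of the left square at each
$y\in F(V_1)$.

If the lower fiber is not empty, then $\sigma y$ is homotopic to some $jp$ and
hence to a constant. By (1) the upper fiber is not empty either. It now
suffices to show that
\begin{equation}\label{eq:QP}
\pi_k(F(V_1),F(V),x)\to\pi_k(Q,P,x)
\end{equation}
is bijective for all $x$ and all $k\geq1$. The map $P\to Q$ is a map of
fibrations over $F(V_1)$, and on the fibers over $jx$ it is
$\Omega F(V_1)\to\Omega F(V_2)$. Including these fibers therefore gives a
bijection $\pi_{k+1}(F(V_2),F(V_1),jx)\to\pi_k(Q,P,x)$. Reading a map
$D^k\to Q$ as a map $D^k\times I\to F(V_2)$ defines a left inverse of this
bijection, hence its inverse. That inverse turns (\ref{eq:QP}) into $\sigma$,
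and (2) applies.
\end{proof}

\section{Splitting Obstructions}\label{sec:split}

We state the results of Wall that we need, in terms of double covers, and apply
them to the pair $(F(V_1),F(V))$.

\subsection{Codimension $1$ surgery theory}
Fix a sign $w$. The manifolds in this subsection are compact, oriented and
topological, and carry free involutions which multiply the orientation by $w$.
A \emph{halving} of $X$ is a decomposition $X=X_+\cup X_-$ into two
submanifolds which are exchanged by the involution and meet in a locally flat,
properly embedded hypersurface $X_0$.

\begin{defin}
Let $X$ be halved. An equivariant homotopy equivalence
$f\colon(M,\partial M)\to(X,\partial X)$ of manifolds of dimension $m+1$ is
\emph{split} if the preimages of $X_\pm$ and $X_0$ form a halving of $M$ and
are mapped by homotopy equivalences, and the same holds on the boundary. It is
a \emph{splitting problem} of dimension $m$ if $f|_{\partial M}$ is split.
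\end{defin}

On passing to orbit spaces we get a splitting problem along a one-sided
hypersurface, with a reference map to $\R P^N\subset\R P^{N+1}$ for large $N$.
Its obstruction lies in Wall's group $LN_m=LN_m(1\to\Z_2,w)$.

\begin{thm}[{\cite[chapter 11]{Wall}}]\label{wall}
For $m\geq5$, splitting problems $f$ of dimension $m$ have obstructions
$\theta(f)\in LN_m$ with the following properties.
\begin{enumerate}
\item[(a)] The obstruction vanishes if $f$ is split, and changes sign with the
orientation. If an equivariant homotopy equivalence of manifold pairs with
halved target has as its boundary a union of splitting problems $f_i$, meeting
along their boundaries, then $\sum\theta(f_i)=0$.
\item[(b)] If $X_0$ and $X_+$ are $1$-connected and $\theta(f)=0$, then $f$ is
equivariantly homotopic, relative to the boundary, to a split map.
\item[(c)] Let $f$ be split, of dimension $m-1\geq5$, with $X_0$ and $X_+$
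$1$-connected. Every element of $LN_m$ is the obstruction of a problem over
$X\times I$ which agrees with $f\times\id$ over
$X\times0\cup\partial X\times I$.
\item[(d)] Let $Z$ be a closed oriented smooth $d$-manifold with an orientation
preserving involution, not necessarily free. Then $f\mapsto f\times\id_Z$, with
the diagonal involutions, induces a homomorphism $LN_m\to LN_{m+d}$. For
$\C P^2$ with the trivial involution this is an isomorphism
$\Pi\colon LN_m\to LN_{m+4}$.
\end{enumerate}
\end{thm}

Part (a) and the first half of (d) come from Wall's definition of $LN_m$ as a
cobordism group: products with $Z$ preserve his objects and their
null-cobordisms. Parts (b) and (c) are the splitting and realization theorems.
That $\Pi$ is bijective follows from the periodicity of the ordinary $L$-groups
by the five lemma. For the topological category see \cite{KS} and
\cite[section 7.2]{Ran}. We omit conditions on torsion, since the Whitehead
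groups of $1$ and $\Z_2$ vanish.

Let $SU(2)$ act on the last two homogeneous coordinates of $\C P^2$, and let
$\tau$ be the involution given by $-1\in SU(2)$.

\begin{lem}\label{twist}
The product with $(\C P^2,\tau)$ also induces $\Pi$.
\end{lem}

\begin{proof}
Both products commute with the injective map $\Pi$, so we may assume $m\geq6$.
Take $X=S^3\times S^{m-3}$, halved by the equator of $S^3$. Let the involution
be antipodal on $S^3$, and the identity or a reflection on $S^{m-3}$ according
to $w$. By (c), applied to $\id_X$, every element of $LN_m$ is represented by a
problem $f$ whose target has an equivariant map $g$ to $S^3=SU(2)$. The
homeomorphism $(x,z)\mapsto(x,g(x)^{-1}z)$, and its analogue on the source
formed with $gf$, carry the product with $(\C P^2,\tau)$ to the product with
$(\C P^2,\id)$.
\end{proof}

\subsection{The relative homotopy sets}
Let $n=\dim(V)\geq6$, fix an orientation of $V$, and let $h\colon V_1\to\R$ be
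the last coordinate. Halve $S(V_1)$ by the sign of $h$. Represent a relative
map $y\colon(K,\partial K)\to(F(V_1),F(V))$ by a family $f$ which over
$\partial K$ is the join of a family on $V$. Its restriction to
$S(V_1)\times K$ is split over $\partial K$, by Lemma \ref{invariant} applied
to $S(V_1)\subset V\times\R$. So for $k=\dim(K)$ we have an obstruction
\[
\theta(y)\in LN_{n-1+k},\qquad w=(-1)^{n+1}.
\]
By (a) it depends only on the homotopy class of $y$, and it vanishes if $y$ is
constant.

\begin{prop}\label{classify}
If $y\in F(V_1)$ and $\theta(y)=0$, then the path component of $y$ meets
$jF(V)$. For $x\in F(V)$ and $k\geq1$ the map
$\theta\colon\pi_k(F(V_1),F(V),x)\to LN_{n-1+k}$ is bijective.
\end{prop}

\begin{proof}
Let $\sS=\St(\R P(V_1))$, and let $\sS'\subset\sS$ consist of the simplices
which are split over every face. These are Kan $\Delta$-sets. We claim that
restriction to the hypersurface is a homotopy equivalence
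$\sS'\to\St(\R P(V))$. It suffices to lift a $k$-simplex, given a lift of its
boundary. On double covers these data give a homotopy equivalence from a closed
manifold to the sphere $\partial(S(V_1)_+\times\Delta^k)$, of dimension
$n+k-1\geq5$. The source is a sphere by the generalized Poincar\'e conjecture.
Coning off gives one half of the required lift, and equivariance determines the
other half.

The join maps $F(V)$ to $\sS'$, and its composite with this restriction is the
equivalence $F(V)\simeq\St(\R P(V))$. Hence we may replace $(F(V_1),F(V))$ by
$(\sS,\sS')$, and take $x$ to be a vertex. The first assertion is now (b), and
the surjectivity of $\theta$ is (c) applied to $jx\times\Delta^{k-1}$.

For injectivity let $y,y'$ be $k$-simplices of $\sS$ with $0$-th faces in
$\sS'$, all other faces at the base point, and $\theta(y)=\theta(y')$. By the
Kan condition there is a $(k+1)$-simplex with faces $y'',y,y',\ast,\dots,\ast$
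for some $y''$. The faces of $y''$ lie in $\sS'$, and $\theta(y'')=0$ by (a).
By (b), $y''$ can be deformed into $\sS'$ relative to its boundary. So $y$ and
$y'$ represent the same class.
\end{proof}

\section{The Functor $F$ is Polynomial of Degree $\leq1$}\label{sec:main}

\begin{thm}\label{main}
For every $V\in\sJ$ with $\dim(V)\geq6$ the canonical map
\[
F(V)\longrightarrow\holim_{0\neq U\subseteq\R^2}F(V\oplus U)
\]
is a homotopy equivalence.
\end{thm}

\begin{cor}
If $\dim(V)\geq6$, the map $F(V)\to T_1F(V)$ to the first Taylor approximation
is a homotopy equivalence.
\end{cor}

\begin{proof}
The space $T_1F(V)$ is the telescope obtained by iterating the homotopy limit
in Theorem \ref{main} \cite[Theorem 6.3]{Weiss}. Only vector spaces containing
$V$ occur, so every map in the telescope is an equivalence.
\end{proof}

\noindent\textbf{Overview of the proof of Theorem \ref{main}.}
Put $W=V_1$, and fix a relative map $y\colon(K,\partial K)\to(F(W),F(V))$ with
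a representing family $f\colon E\to W\times K$. We prove that
\begin{equation}\label{eq:key}
\theta(\sigma^2y)=\pm\,\Pi\,\theta(y).
\end{equation}
Here and below the signs depend on orientation conventions but not on $y$. Both
sides are obtained by restricting $f$ to smooth submanifolds which do not
depend on $y$ (Lemmas \ref{rotation} and \ref{fixed}), so it is enough to find
a cobordism between those. The theorem then follows formally.

\begin{con}\label{pattern}
Let $Z$ be a smooth manifold with an involution, and give $W\times Z$ the
product of this involution with $-1$. A \emph{pattern} $(Y,H)$ consists of
\begin{itemize}
\item a compact oriented smooth submanifold $Y\subset W\times Z$, invariant
under $O(W)$ and under the involution, on which the involution is free and
multiplies the orientation by $w$;
\item a smooth function $H\colon Y\to\R$ which is odd for the involution and
invariant under $O(V)$, and has $0$ as a regular value, also on the faces of
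$\partial Y$.
\end{itemize}
Halve $Y\times K$ by the sign of $H$. By Lemma \ref{invariant},
$f_Y\colon Y_f\to Y\times K$ is an equivariant homotopy equivalence of manifold
pairs.

Over $\partial K$ the family $f$ is the join of a family on $V$. Apply Lemma
\ref{invariant} to that family and to the $O(V)$-invariant submanifolds
$\{H\geq0\}$ and $\{H=0\}$ of $V\times(\R\times Z)$. It shows that $f_Y$ is
split over $Y\times\partial K$. If $H$ is even $O(W)$-invariant, the lemma
applies to $f$ itself and $f_Y$ is split everywhere.

Thus if $H|_{\partial Y}$ is $O(W)$-invariant, $f_Y$ is a splitting problem. We
denote its obstruction by $\theta(y;Y,H)$. For example
$\theta(y;S(W),h)=\theta(y)$. If the boundary of a pattern $(Y,H)$ is a union
of such patterns $Y_i$, meeting along their boundaries, then Theorem
\ref{wall}(a) gives
\begin{equation}\label{eq:cob}
\sum\nolimits_i\theta(y;Y_i,H)=0.
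\end{equation}
\end{con}

\begin{con}\label{spheres}
Let $\nu$ be an oriented Euclidean vector bundle of even rank over a compact
oriented manifold $B$, with the involution $-1$. Let $(\mu,s)$ be a nowhere
zero section of $\R\oplus\nu$ with $\mu=0$ on $\partial B$. The sphere bundle
$S(W\oplus\nu)\subset W\times\nu$ is a pattern with the function
\[
H(v,t)=\mu\,h(v)+\langle s,t\rangle,
\]
since $H$ is a nonzero linear form on each fiber. We write $[\nu;\mu,s]$ for
its obstruction. The function $H$ is $O(W)$-invariant where $\mu=0$. So
(\ref{eq:cob}), applied over $B\times I$, gives two rules:
\begin{enumerate}
\item[(i)] $[\nu;\mu,s]$ is unchanged by a homotopy through such sections;
\item[(ii)] it is unchanged if we delete from $B$ a codimension $0$ submanifold
on which $\mu=0$. In particular it vanishes if $\mu=0$ everywhere.
\end{enumerate}
\end{con}

From now on $\nu$ is the normal bundle of $\C P^1$ in $\C P^2$.

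\begin{lem}\label{rotation}
We have $\theta(\sigma^2y)=\pm[\nu;1,0]$.
\end{lem}

\begin{proof}
By definition $\sigma^2y(u,\varphi,\psi)=F(\xi_a)y(u)$, where
\[
a=(\cos\varphi,\ \sin\varphi\cos\psi,\ \sin\varphi\sin\psi).
\]
This formula is a map of degree $\pm1$ from $(I^2,\partial I^2)$ to
$(D,\partial D)$, where $D\subset S^2$ is the hemisphere $a_3\geq0$. By Remark
\ref{dictionary}, we may therefore calculate $\pm\theta(\sigma^2y)$ from the
family over $K\times D$ which at $a$ is the join of $f$ along
$\xi_a\colon W\to V_3$. The orthogonal complements $a^\perp$ of the images form
the tangent bundle $\eta$ of $D$. The last coordinate of $\xi_a(v)+t\in V_3$ is
$a_3h(v)+\langle e_3,t\rangle$. Hence
\[
\theta(\sigma^2y)=\pm[\eta;\mu,s],
\]
where $\mu(a)=a_3$ and $s(a)$ is the tangential component of $e_3$. Note that
$\mu\geq0$ and that $s$ has winding number $1$ on $\partial D$.

The Euler number of $\nu$ is $1$. Choose a section $s'$ of $\nu$ with a single,
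transverse zero, and a disk $D'$ around that zero. Choose a function
$\mu'\geq0$ which is positive at the zero and vanishes outside $D'$. The linear
homotopy from $(1,0)$ to $(\mu',s')$ is nowhere zero, so rules (i) and (ii)
give $[\nu;1,0]=[\nu|_{D'};\mu',s']$.

Identify $\nu|_{D'}$ with $\eta$ so that $s'$ and $s$ have the same winding
number on the boundary. After a homotopy $(\mu',s')$ and $(\mu,s)$ agree on the
boundary. In a trivialization both take values in a closed half-space of $\R^3$
with the origin removed. This set is contractible, so they are homotopic
relative to the boundary, and (i) applies.
\end{proof}

\begin{lem}\label{fixed}
We have $\Pi\,\theta(y)=\pm[\nu;1,0]$.
\end{lem}

\begin{proof}
The fixed set of $\tau$ consists of a line $\C P^1$ and a point. Identify
disjoint invariant neighborhoods of these with their normal bundles $\nu$ and
$\C^2$, on which $\tau$ acts by $-1$. Let $Y$ be obtained from
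$D(W,2)\times\C P^2$ by removing the open unit disk bundles of $W\oplus\nu$ and
$W\oplus\C^2$. This removes the fixed set of $(-1,\tau)$, so $(Y,h)$ is a
pattern. Its boundary is
\[
S(W,2)\times\C P^2\ \sqcup\ S(W\oplus\nu)\ \sqcup\ S(W\oplus\C^2).
\]
By Lemma \ref{twist} the first component has obstruction
$\Pi\,\theta(y;S(W,2),h)$. This equals $\Pi\,\theta(y)$, by (\ref{eq:cob}) for
the annulus between $S(W)$ and $S(W,2)$. The second component has obstruction
$\pm[\nu;1,0]$. The third has obstruction $\pm[\C^2;1,0]$, which vanishes by
(i) and (ii), since $(1,0)$ can be rotated into $0\oplus\C^2$. Now apply
(\ref{eq:cob}) to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{rotation} and \ref{fixed} prove (\ref{eq:key}). We verify the two
conditions of Proposition \ref{criterion}.

Let $y\in F(V_1)$. If $\sigma y$ is homotopic to a constant, then so is
$\sigma^2y$. Hence $\Pi\,\theta(y)=0$ and $\theta(y)=0$. Proposition
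\ref{classify} gives condition (1).

Let $x\in F(V)$ and $k\geq1$, and put $A_i=\pi_{k+i}(F(V_{i+1}),F(V_i),j^ix)$.
By Proposition \ref{classify} and (\ref{eq:key}), applied to $V$ and to $V_1$,
both composites of two consecutive maps in
\[
A_0\xrightarrow{\ \sigma\ }A_1\xrightarrow{\ \sigma\ }A_2
\xrightarrow{\ \sigma\ }A_3
\]
are bijective. The middle map is therefore surjective and injective. So the
first map is bijective too, which is condition (2).
\end{proof}

The values of the groups $LN_m$ have played no part so far. They are needed
only for the second theorem of \cite{Ma}, which concerns the first derivative
spectrum $\TTheta F^{(1)}$.

\begin{thm}\label{derivative}
For all $k\in\Z$ there is an isomorphism
$\pi_k(\TTheta F^{(1)})\cong L_k(1)$.
\end{thm}

\begin{proof}
The $n$-th space of the spectrum is the homotopy fiber $F^{(1)}(\R^n)$ of
$j\colon F(\R^n)\to F(\R^{n+1})$. The structure map
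$F^{(1)}(\R^n)\to\Omega F^{(1)}(\R^{n+1})$ has the same homotopy fiber as the
map in Theorem \ref{main} for $V=\R^n$ \cite[Proposition 5.3]{Weiss}. So for
$n\geq6$ it is an isomorphism on homotopy groups in positive degrees. For $n$
large we obtain
\[
\pi_k(\TTheta F^{(1)})\cong\pi_{k+n+1}(F(\R^{n+1}),F(\R^n))\cong LN_{2n+k}
\]
from Proposition \ref{classify}, as $\theta$ is additive by Theorem
\ref{wall}(a). Take $n$ even, so that $w=-1$. Then
$LN_{2n+k}\cong L_{2n+k}(1)\cong L_k(1)$ by \cite[Corollary 12.9.1]{Wall}.
\end{proof}

\end{document}
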